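# Hamilton decompositions of prisms via quasi-trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alspach and Rosenfeld conjectured in 1986 that the prism over every 3-connected cubic graph decomposes into two Hamilton cycles. We prove that this holds for almost all cubic graphs. We also prove it for every 3-connected cubic graph in which each edge has an end in a triangle, and so for the claw-free ones. Both proofs regard the two Hamilton cycles as the boundaries of complementary quasi-trees in a ribbon graph. We do not settle the conjecture in general.

## 1. Overview

The prism over a cubic graph is 4-regular, so it is natural to ask when its edges can be divided between two Hamilton cycles. With the graphs of simple 3-polytopes as their motivating case, Alspach and Rosenfeld proposed the following answer.

**Conjecture 1.1** (Alspach and Rosenfeld [1]). *The prism over every 3-connected cubic graph has a Hamilton decomposition.*

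Paulraja [12] showed that these prisms have at least one Hamilton cycle. Decompositions are known in several special families. Alspach and Rosenfeld [1] treated graphs with a perfect 1-factorisation. Čada, Kaiser, Rosenfeld and Ryjáček [2] treated bipartite planar graphs and duals of kleetopes. Rosenfeld and Xiang [13] added further families, including Halin graphs and generalised Halin graphs of order $4k+2$.

Our main result is that the conjecture holds for almost all cubic graphs. Kim and Wormald [9] proved that almost all 4-regular graphs have Hamilton decompositions, but their theorem says nothing about prisms, which form a vanishing proportion of these graphs. Our result would follow from [1] if almost all cubic graphs had perfect 1-factorisations, but to our knowledge this has not been proved.

We also prove the conjecture for claw-free graphs. These need not be planar, Hamiltonian or 3-edge-colourable. Our methods fall short of the full conjecture, and they do not settle its planar case.

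The paper is organised as follows. Section 2 expresses Hamilton decompositions of prisms in terms of ribbon graphs. Section 3 describes how to extend a partial decomposition. In particular, it shows that an induced tree can be used to merge two cycles of one colour without disturbing the other colour. In Section 4 we show that a triangle allows us to twist the adjacent ribbon, and we deduce the claw-free case. Section 5 treats random cubic graphs.

## 2. Background on prisms and ribbon graphs

### 2.1. Prisms

Graphs are finite and loopless. The graphs in Conjecture 1.1 and in our two main theorems are simple, but we allow parallel edges in the proofs.

The *prism* over $G$ has vertices $v^0,v^1$ for each $v\in V(G)$. Each edge $uv$ of $G$ has a *copy* $u^iv^i$ in each *layer* $i\in\{0,1\}$, and each vertex $v$ has a *rung* $v^0v^1$. An oriented cycle containing this rung traverses it either *upwards*, from $v^0$ to $v^1$, or *downwards*.

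Let $G$ be cubic. A *frame* $\mathcal C$ is a union of vertex-disjoint even cycles of $G$, with the edges of each cycle labelled alternately $0$ and $1$. The other edges of $G$ are *free*. A subgraph $H$ is *admissible* if it contains $\mathcal C$ and each of its vertices outside $\mathcal C$ has degree one or two in $H$. A vertex of $H$ is *open* if it lies on $\mathcal C$ and has degree two, or lies outside $\mathcal C$ and has degree one.

For admissible $H$, let $\Lambda(H)$ be the subgraph of the prism consisting of

1. the copy in layer $i$ of each frame edge labelled $i$;
2. both copies of each free edge of $H$;
3. the rung of each open vertex of $H$.

This is a 2-regular graph on $V(H)\times\{0,1\}$. We write $f(H)$ for its number of cycles. Each cycle of the frame gives one cycle of $\Lambda(\mathcal C)$, which traverses its rungs alternately upwards and downwards.

A *splitting* is a pair $(R,B)$ of admissible subgraphs with the same vertex set and no common free edge. An edge belonging to neither is *unused*, and the splitting is *complete* if there are no unused edges. Observe that if a vertex of $R$ meets an unused edge, then it meets only one, and it is open in both $R$ and $B$.

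The next proposition is a version of the edge-colouring description of cycles in prisms used in [2, 13].

**Proposition 2.1.** *The prism over a cubic graph $G$ has a Hamilton decomposition if and only if, for some frame, there is a complete splitting $(R,B)$ with $f(R)=f(B)=1$.*

*Proof.* In a complete splitting, each vertex is open in exactly one of $R$ and $B$. Hence $\Lambda(R)$ and the image of $\Lambda(B)$ under the exchange of layers partition the edges of the prism. They are Hamilton cycles when $f(R)=f(B)=1$.

Conversely, colour the cycles of a Hamilton decomposition red and blue. Call an edge of $G$ *mixed* if its copies have different colours. Suppose that the rung of $v$ is red. Then $v^0$ and $v^1$ each meet one further red edge. If these are copies of the same edge, the other two edges at $v$ have only blue copies. Otherwise $v$ meets two mixed edges, which are red in different layers, and its third edge has only blue copies. The same holds with the colours exchanged.

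Thus the mixed edges, labelled by their red layers, form a frame. Adding the edges with two red copies gives $R$, and adding those with two blue copies gives $B$. ∎

### 2.2. Ribbon graphs from prisms

A *ribbon graph* is a surface formed by attaching bands, its edges, to disjoint discs, its vertices. It is a *quasi-tree* if it has one boundary component.

An admissible subgraph $H$ determines a ribbon graph. Take a disc bounded by each cycle of $\Lambda(\mathcal C)$. For each vertex of $H$ outside the frame, take a disc bounded by two copies of its rung. For each free edge $uv$ of $H$, attach the square $u^0v^0v^1u^1$ along its two rungs, using each copy of a rung at most once. The boundary of this surface is $\Lambda(H)$.

Proposition 2.1 therefore asks for two quasi-trees with complementary edge sets. We use this interpretation to explain the constructions, but verify each of them directly in the prism.

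## 3. Adding paths and trees

We begin with the familiar effect of attaching a band to a surface.

**Lemma 3.1.** *Let $H$ be admissible, and let $u$ and $v$ be distinct open vertices.*

1. *Adding an edge $uw$ with $w\notin V(H)$ subdivides the rung of $u$ in $\Lambda(H)$. The rung of $w$ inherits its direction, and $f$ is unchanged.*
2. *Suppose that we add a path of new free edges from $u$ to $v$, with no internal vertex in $H$. If the rungs of $u$ and $v$ lie on different cycles, then these cycles merge. If they lie on one cycle, then it remains one cycle when they have the same direction, and splits in two otherwise. No other cycle changes.*

*Proof.* In (1), the rung $u^0u^1$ is replaced by $u^0w^0w^1u^1$.

In (2), the two rungs are replaced by a $u^0v^0$-path and a $u^1v^1$-path. This joins their cycles if they are different. Suppose that they lie on one cycle. If they have the same direction, deleting them leaves a $u^1v^0$-path and a $v^1u^0$-path, which the new paths join into one cycle. Otherwise it leaves a $u^0v^0$-path and a $u^1v^1$-path, and we obtain two cycles. ∎

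Let $(R,B)$ be a splitting and let $K$ be a component of $G-V(R)$. A *foot* of $K$ is a vertex of $R$ adjacent to $K$.

**Lemma 3.2.** *Let $(R,B)$ be a splitting, and let $K$ be a component of $G-V(R)$ that is a tree. In each of the following cases the splitting can be extended by all the edges meeting $K$, in such a way that $\Lambda(B)$ is only subdivided.*

1. *If the rungs of two feet $x,y$ of $K$ lie on different cycles of $\Lambda(R)$, then we can merge these two cycles and only subdivide the others.*
2. *If $f(R)=1$, then we can preserve $f(R)=1$.*

*Proof.* If $K$ has more than one vertex, then a leaf $w$ of $K$ has two edges to $V(R)$. Put one in $R$ and the other in $B$. By Lemma 3.1(1), this only subdivides $\Lambda(R)$ and $\Lambda(B)$, and it replaces $K$ by $K-w$. Call this *peeling* $w$.

For (1), let $P$ be the path from $x$ to $y$ through $K$. Peel leaves outside $P$ until only the interior of $P$ remains. Each interior vertex now has one edge outside $P$, and this edge leads to $V(R)$. Put these edges in $B$, put $P$ in $R$, and apply Lemma 3.1.

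For (2), peel until one vertex $w$ remains. The rungs of its three neighbours lie on the single cycle $\Lambda(R)$, so two of them have the same direction. Put the corresponding two edges at $w$ in $R$, put the third in $B$, and again apply Lemma 3.1. ∎

The lemma also holds with $R$ and $B$ exchanged. Starting from $R=B=\mathcal C$ gives the following consequence, which includes the generalised Halin graphs of order $4k+2$ from [13].

**Corollary 3.3.** *If a cubic graph $G$ has an induced even cycle $C$ such that $G-V(C)$ is a forest, then its prism has a Hamilton decomposition.*

## 4. Triangles and half-twists

When a band is attached to a quasi-tree, exactly one of its two possible twistings gives another quasi-tree. This fact underlies the existence of one-face embeddings, which goes back to Edmonds [5]. In delta-matroid terms, it is part of the correspondence between half-twists and loop complementation [3, Theorem 4.1]. In our setting the frame dictates the twisting, but a triangle restores the choice. This leads to the following theorem.

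**Theorem 4.1.** *Let $G$ be a 3-connected cubic graph in which every edge has an end in a triangle. Then the prism over $G$ has a Hamilton decomposition.*

The proof requires two lemmas. The first is well known (see, for example, [8]).

**Lemma 4.2.** *Every 3-edge-connected cubic graph $G_0$ has a 2-factor $F$ such that $G_0/F$ has two edge-disjoint spanning trees.*

*Proof.* By Edmonds' description of the perfect matching polytope [4], the vector with all entries $1/3$ is a convex combination of perfect matchings. Every perfect matching meets every 3-edge-cut, since the sides of such a cut have odd order. So a matching $M$ with positive coefficient meets each 3-edge-cut exactly once.

Let $F$ be the complement of $M$. Every edge-cut of $G_0/F$ is an edge-cut of $G_0$ contained in $M$, and so has at least four edges. Any graph with this property has two edge-disjoint spanning trees, by the theorem of Nash-Williams and Tutte [11, 14]. ∎

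Let $abc$ be a triangle, and suppose that a frame cycle enters it at $a$ and leaves it at $b$. The triangle is *short* if the cycle uses $ab$, and *long* if it uses $acb$.

**Lemma 4.3.** *Let $(R,B)$ be a splitting in which all free edges meeting a short or long triangle $abc$ are unused. There are two extensions by the free edges of the triangle with the following properties.*

1. *Neither extension merges or splits a cycle of $\Lambda(R)$ or $\Lambda(B)$, or changes the direction of a rung outside the triangle.*
2. *The rung of $c$ lies on the cycle of $\Lambda(R)$ that contained the rung of $a$, and it has opposite directions in the two extensions.*

*Proof.* Suppose that the triangle is short. The rungs of $a$ and $b$ are joined by one edge of $\Lambda(R)$, so they have opposite directions. Put one of $ac,bc$ in $R$ and the other in $B$. Lemma 3.1(1) shows that the two choices have the stated properties.

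Suppose that the triangle is long. Up to exchanging layers, each of $\Lambda(R)$ and $\Lambda(B)$ contains the path $a^0a^1c^1c^0b^0b^1$. Adding $ab$ replaces this path by $a^0b^0c^0c^1a^1b^1$. This reverses the rung of $c$ and affects nothing outside the triangle. The two extensions are obtained by putting $ab$ in $R$ and in $B$, respectively. ∎

*Proof of Theorem 4.1.* If $G\ne K_4$, then its triangles are vertex-disjoint, since two intersecting triangles would give a 2-edge-cut. Contract all of them. If $G=K_4$, contract just one triangle. In either case we obtain a 3-edge-connected cubic graph $G_0$ in which every edge meets a contracted vertex.

Take $F$ as in Lemma 4.2. Let $M$ be the complementary matching, and let $T_R,T_B\subseteq M$ be disjoint spanning trees of $G_0/F$. Lift each cycle of $F$ to $G$, making every contracted triangle short. Each cycle passes through at least one such triangle. If the lifted cycle is odd, make one of its triangles long. This gives a frame $\mathcal C$.

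Start with $R=B=\mathcal C$. To *insert* an edge $e\in M$ into $R$, first apply Lemma 4.3 at each contracted end of $e$, and then add $e$ to $R$. This does not merge or split any cycle of $\Lambda(B)$. Insertion into $B$ is defined symmetrically.

Insert the edges of $T_R$ into $R$. At each stage, the cycles of $\Lambda(R)$ correspond to the components of the spanning forest of $G_0/F$ inserted so far. Thus we finish with $f(R)=1$. Inserting $T_B$ into $B$ then gives $f(B)=1$.

Finally, insert each remaining edge $e$ of $M$ into $R$. At least one end of $e$ is contracted, so Lemma 4.3 allows us to give the rungs at its two ends the same direction. Lemma 3.1(2) then preserves $f(R)=1$. The resulting splitting is complete, and Proposition 2.1 applies. ∎

In a claw-free cubic graph every vertex lies in a triangle, so we obtain the following.

**Corollary 4.4.** *The prism over every 3-connected claw-free cubic graph has a Hamilton decomposition.*

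## 5. Prisms over random cubic graphs

In this section $n$ tends to infinity through the even integers. An event holds *asymptotically almost surely* (a.a.s.) if its probability tends to one.

**Theorem 5.1.** *The prism over a uniformly random simple cubic graph on $n$ labelled vertices a.a.s. has a Hamilton decomposition.*

We shorten a Hamilton cycle so that it misses a few paths, and use it as the frame. We then distribute its chords between $R$ and $B$ so that there are few cycles, each containing the rung of a foot. Finally, we use the missing paths to merge these cycles.

### 5.1. Random matchings

Let $C$ be the cycle on $\mathbb Z_n$, and let $M$ be a uniformly random perfect matching of its vertices. The probability that $C+M$ is simple tends to $e^{-1}$. We use the following contiguity theorem.

**Theorem 5.2** (Frieze et al. [6], Janson [7]). *If an isomorphism-invariant property holds a.a.s. for $C+M$ conditioned on being simple, then it holds a.a.s. for a uniformly random simple cubic graph on $n$ vertices.*

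Put $G=C+M$. Call $M$ *bad* if $G$ is simple and its prism has no Hamilton decomposition. It suffices to prove that $M$ is bad with probability $o(1)$. Set
$$
h=\lceil\log^2 n\rceil,\qquad t=\lfloor\log^5 n\rfloor,\qquad \ell=\lfloor n^{1/4}\rfloor,\qquad \delta=\log^{-3}n.
$$

Suppose that events are revealed in succession, and that the $j$th has conditional probability at most $p_j$ whatever the past. If $\sum p_j=O(\log n)$, then a union bound over sets of $h$ events gives
$$
\Pr(\text{at least $h$ events occur})\le \frac{(\sum p_j)^h}{h!}=o(1/n). \tag{1}
$$

We also need some terminology. Let $U$ be a set of open vertices of an admissible graph $H$. Deleting their rungs from $\Lambda(H)$ leaves paths, called *links*, and possibly some cycles, called *dead cycles*. Two distinct vertices of $U$ are *linked* if a link joins their rungs. Each vertex is linked to at most two others. A vertex is *solitary* if a link joins the two ends of its own rung. There are at most $f(H)$ solitary vertices.

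Suppose that we add a free edge $xy$ with $x,y\in U$, and remove $x$ and $y$ from $U$. This creates at most two new links, and at most one if $x$ is solitary. It creates at most two dead cycles. A new dead cycle is made from links with all their ends at $x$ or $y$, so it can arise only if $x$ and $y$ are linked or are both solitary.

The next lemma is a version, for our twisted bands, of the fact that a random chord diagram has few boundary components (compare [10]).

**Lemma 5.3.** *Let the frame be a single even cycle $Z$ on at most $n$ vertices. Let $X\subseteq V(Z)$ have even size, and let $A$ be a uniformly random perfect matching of $X$. Then $\Pr(f(Z+A)>2h)=o(1/n)$, uniformly in $Z$ and $X$.*

*Proof.* We may assume that $X$ is non-empty. Reveal $A$ one edge at a time, taking $U$ to be the unmatched part of $X$. At each step choose $x\in U$, solitary if possible, and reveal its partner.

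There are never more than two solitary vertices. Indeed, there are none initially, a step that starts with none creates at most two, and any other step removes at least one and creates at most one. Consequently a step creates a dead cycle with conditional probability at most $2/(|U|-1)$. These bounds sum to $O(\log n)$. Every cycle is dead at the end, and each step creates at most two, so (1) applies. ∎

### 5.2. Reserving paths

A *shortcut* is a pair $\{u,u+d\}$ with $d$ odd and $\ell\le d\le2\ell$. Its *span* is the path $u,u+1,\ldots,u+d$ in $C$.

In the *planted model*, we first choose a uniformly random set $T$ of $t$ pairwise disjoint shortcuts. We then choose $M$ uniformly among the perfect matchings containing $T$.

**Lemma 5.4.** *A set of matchings that has probability $o(1)$ in the planted model has probability $o(1)$ in the uniform model.*

*Proof.* Let $s=(1/2+o(1))n\ell$ be the number of shortcuts, and let $Y$ count those in $M$. In the uniform model, $Y$ has mean $\mu=s/(n-1)$, and
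$$
\mathbb E\,Y(Y-1)\le \frac{s^2}{(n-1)(n-3)}.
$$
Hence $\operatorname{Var}Y=O(\mu)$, and a.a.s. $Y\ge\mu-\mu^{2/3}$.

The ratio of the planted probability of $M$ to its uniform probability is $\binom Yt/\mathbb E\binom Yt$. Since $\mathbb E\binom Yt\le s^t/(t!\,(n-2t)^t)$, this ratio is at least
$$
\left(\frac{(\mu-\mu^{2/3}-t)(n-2t)}s\right)^t=1-o(1)
$$
whenever $Y\ge\mu-\mu^{2/3}$. The result follows. ∎

From now on we work in the planted model. The spans of $T$ are vertex-disjoint with probability $1-O(t^2\ell/n)$. Fix a set $T$ with this property, and form a cycle $Z$ from $C$ by replacing each span with its shortcut. Each span has an even number of interior vertices, so $Z$ is even. It will be our frame.

Let $K_1,\ldots,K_t$ be the interiors of the spans. Each has between $\ell-1$ and $2\ell$ vertices. Let $m$ be their total number of vertices. The probability that $M$ joins two of these $m$ vertices is $O(m^2/n)=o(1)$, so we condition on there being no such edge. The paths $K_i$ are then the components of $G-V(Z)$.

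Let $W$ consist of the vertices of $Z$ not covered by $T$, and put $N=|W|=(1-o(1))n$. Under our conditioning, the rest of $M$ can be generated from a uniformly random ordering $w_1,\ldots,w_N$ of $W$. The *chords* are
$$
e_j=w_{2j-1}w_{2j}\qquad\text{for }1\le j\le J:=(N-m)/2.
$$
The last $m$ vertices, called *marks*, are matched in order to a fixed list of the vertices of $K_1,\ldots,K_t$. Thus every mark is a foot of one of these paths.

### 5.3. Distributing the chords

For $1\le j\le J+1$, put $U_j=\{w_{2j-1},\ldots,w_N\}$ and $N_j=|U_j|$. Given the earlier chords, $e_j$ is a uniformly random pair from $U_j$. Since $N_j\ge m$,
$$
\sum_j N_j^{-1}=O(\log n),\qquad \sum_j N_j^{-2}=O(1/m). \tag{2}
$$

Start with $R_1=B_1=Z$. At step $j$, take links with respect to $R_j$ and $U_j$. If the ends of $e_j$ are linked, add it to $B_j$ and call it *blue*. Otherwise add it to $R_j$ and call it *red*. This defines $(R_{j+1},B_{j+1})$. Write $(R,B)$ for the final splitting. We say that a cycle *carries* a mark if it contains its rung.

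**Lemma 5.5.** *A.a.s. there are at most $h$ blue chords, $f(R_j)\le3h$ for every $j$, and every cycle of $\Lambda(R)$ carries a mark.*

*Proof.* There are at most $N_j$ linked pairs at step $j$, so $e_j$ is blue with conditional probability at most $2/(N_j-1)$. The first assertion follows from (1) and (2).

Given the set of their ends, $e_1,\ldots,e_{j-1}$ form a uniformly random matching of that set. By Lemma 5.3 and a union bound, a.a.s. $f(Z+e_1+\cdots+e_{j-1})\le2h$ for every $j$. Removing a blue chord changes $f$ by at most one, which gives the second assertion.

For the third, we show that a.a.s. no step creates a dead cycle. A red step can do so only if both ends of its chord are solitary. A blue step can do so only if the ends of its chord are the only two vertices of $U_j$ whose rungs lie on some cycle. When $f(R_j)\le3h$, there are $O(h^2)$ pairs of these kinds. By (2), the probability of ever selecting one while $f(R_j)\le 3h$ is $O(h^2/m)=o(1)$. As $U_{J+1}$ is the set of marks, the assertion follows. ∎

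Two distinct vertices are *close* if their distance along $Z$ is at most $\delta n$.

**Lemma 5.6.** *With probability $1-o(1)$, either $G$ is not simple or no two ends of blue chords are close.*

*Proof.* Let $\rho_i$ be the proportion of pairs from $U_i$ that are close. Since $U_i$ is a uniformly random subset of $W$ of size $N_i$, we have $\mathbb E\rho_i=O(\delta)$.

First consider the ends of two different chords $e_i$ and $e_j$, with $i<j$. Let $S_i$ consist of the vertices of $U_{i+1}$ that are close to an end of $e_i$. Given the first $j-1$ steps, the probability that $e_j$ is blue and meets $S_i$ is at most
$$
2|S_i\cap U_j|\Big/\binom{N_j}{2}.
$$
Given only the first $i$ steps, $U_j$ is a uniformly random $N_j$-subset of $U_{i+1}$. The corresponding probability is therefore $O(|S_i|/(N_iN_j))$.

For $x\in U_i$, let $c_i(x)$ count the vertices of $U_i$ close to $x$. Each vertex belongs to at most two linked pairs, so
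$$
\mathbb E\big[|S_i|\,\mathbf 1_{\{e_i\text{ blue}\}}\big]
\le \mathbb E\,\frac{2\sum_{x\in U_i}c_i(x)}{\binom{N_i}{2}}
=4\,\mathbb E\rho_i=O(\delta).
$$
Summing over $i<j$, we see that two different blue chords have close ends with probability $O(\delta\log^2n)=o(1)$.

It remains to consider the two ends of one blue chord. They are joined by a link, which was either present initially or created at an earlier step. Given the first $i$ steps, any specified pair from $U_{i+1}$ is a chord with probability at most $1/(N_{i+1}-1)$. We apply this bound to three kinds of link.

All but at most $t$ of the initial links join neighbours on $C$. If a chord joins such neighbours, then $G$ is not simple. The probability that a chord joins the ends of one of the other initial links is $O(t/n)$.

Call a step *exceptional* if its chord is blue or has a solitary end. When $f(R_i)\le3h$, step $i$ is exceptional with conditional probability $O(h/N_i)$. Each step creates at most two links. By Lemma 5.5 and (2), the probability that a chord joins the ends of a link created in an exceptional step is $o(1)+O(h/m)=o(1)$.

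Finally, suppose that step $i$ is not exceptional and that $e_i=xy$. Each new link joins a vertex previously linked to $x$ to one previously linked to $y$. A specified pair arises in this way from at most four choices of $e_i$. So the expected number of new links with close ends is $O(\mathbb E\rho_i)=O(\delta)$. Over all steps, the probability that a chord joins the ends of one of these links is $O(\delta\log n)=o(1)$. ∎

### 5.4. Merging the cycles

We now have everything needed for the main theorem.

*Proof of Theorem 5.1.* By Theorem 5.2 and Lemma 5.4, it suffices to show that $M$ is bad with probability $o(1)$ in the conditioned planted model of Section 5.2.

The marks form a uniformly random $m$-subset of $W$. For large $n$, a path of $Z$ on $\lfloor\delta n\rfloor$ vertices contains at least $\delta m/2$ marks in expectation. By the Chernoff bound for the hypergeometric distribution, it contains fewer than $5h$ marks with probability $\exp(-\Omega(\delta m))$. Hence a.a.s. every such path contains at least $5h$ marks.

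Fix $w_1,\ldots,w_{N-m}$, which determines whether $G$ is simple. Discarding an event of probability $o(1)$, and the outcomes in which $G$ is not simple, we may assume that

- the conclusions of Lemma 5.5 hold;
- no two ends of blue chords are close;
- every path of $Z$ on $\lfloor\delta n\rfloor$ vertices contains at least $5h$ marks.

We have $f(R)\le3h$ and $f(B)\le h+1$. If there are no blue chords, then the single cycle of $\Lambda(B)$ carries all the marks. Otherwise each of its cycles contains the rungs of all interior vertices of some segment of $Z$ between consecutive ends of blue chords. In either case each cycle of $\Lambda(B)$ carries at least $5h$ marks. We can therefore choose a *representative* mark on each cycle of $\Lambda(R)$, and then on each cycle of $\Lambda(B)$, so that all representatives are distinct.

Let $D_R$ and $D_B$ be cycles of $\Lambda(R)$ and $\Lambda(B)$, respectively, carrying the most marks. Each carries at least $m/(3h)$.

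The bijection between the marks and the vertices of $K_1,\ldots,K_t$ is still uniformly random. The probability that two representatives are feet of the same path is at most
$$
\binom{5h}{2}\frac{2\ell}{m-1}=O(h^2/t)=o(1).
$$
The probability that some path has no foot carried by $D_R$, or none carried by $D_B$, is at most
$$
2t\left(1-\frac1{3h}\right)^{\ell-1}=o(1).
$$
Suppose that neither event occurs.

For each cycle $D\ne D_R$ of $\Lambda(R)$, take the path $K_i$ whose feet include the representative of $D$. This path also has a foot carried by $D_R$. By Lemma 3.2(1), we can use it to merge $D$ with the cycle containing $D_R$, while only subdividing $\Lambda(B)$. Do the same for each cycle $D\ne D_B$ of $\Lambda(B)$, with the colours exchanged. No path is required twice, so this gives a splitting with $f(R)=f(B)=1$.

Add all the remaining paths using Lemma 3.2(2). We obtain a complete splitting with $f(R)=f(B)=1$. By Proposition 2.1 the prism over $G$ has a Hamilton decomposition, so $M$ is not bad. ∎
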